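\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\comega}{\overline\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ran}{ran}

\title[Fractional Dirichlet-to-Neumann operators]{Exact identities for fractional
Dirichlet-to-Neumann operators, and recovery of a closed manifold from local boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=\tau-\Delta_g+q$ be a positive Schr\"odinger operator and $\Omega$ a smooth
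domain. The local Dirichlet and Neumann conditions for the nonlocal operator $A^a$
define a Dirichlet-to-Neumann operator on $\partial\Omega$. We show that the
operators belonging to orders that differ by integers satisfy exact equations: a
Riccati equation when the boundary moves, and a differential equation in $\tau$.
We also obtain an orthogonal expansion of the solution of the Dirichlet problem in
any smooth domain; in a ball it is the expansion in Jacobi polynomials.

The main application is to an inverse problem. On a closed manifold, when
$2a\notin\Z$, the Dirichlet-to-Neumann operators for $\tau$ in an interval determine
the whole smooth manifold, the metric, the potential and the domain. This includes
the exterior of $\Omega$, where all the solutions vanish. For half-integer $a$ the
same holds if one more boundary coefficient is measured.
\end{abstract}

\maketitle

Fractional powers $A^a$ of a second-order elliptic operator fall outside the
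calculus of Boutet de Monvel \cite{B71}. Their boundary problems have been treated by
the factorization method of Vishik and Eskin \cite{E81}, by comparison arguments as in
Ros-Oton and Serra \cite{RS14} (see Grube and Ros-Oton \cite{GR26} for a recent
development), and by the $\mu$-transmission calculus of H\"ormander \cite{H85} and
Grubb \cite{G15}. In \cite{G15, G14} Grubb showed that these nonlocal operators admit
\emph{local} boundary conditions. A solution of $A^au=0$ in $\Omega$, supported in
$\comega$, may behave like $d^{a-1}$, where $d$ is the distance to
$\Sigma=\partial\Omega$. The boundary value of $u/d^{a-1}$ serves as Dirichlet datum,
and its normal derivative as Neumann datum. The map between the two is a first-order
pseudodifferential operator ($\psi$do) on $\Sigma$. It was studied further in
\cite{G18}, and the Neumann condition was taken up by Ros-Oton and Weidner \cite{RW24}.

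The calculus describes this operator modulo smoothing operators. For $a=1$ one knows
much more. The Dirichlet-to-Neumann operator then satisfies an exact Riccati
equation, and its dependence on a spectral parameter determines the domain as a
Riemannian manifold, by Belishev and Kurylev \cite{BK92}. The proofs use that the
equation is local.

\medskip
In the present paper we show that there is an exact theory for every $a$, provided
that the orders in $a+\Z$ are considered together. Let $A=\tau-\Delta_g+q$, and let
$N_a(t)$ be the Dirichlet-to-Neumann operator of $A^a$ for the parallel domain at
distance $t$ (normalized as in \eqref{defK} below). With $C(t)$ denoting the tangential
part of $A$, we prove that
\begin{equation}\label{intro1}
\partial_t(N_{a+1}+N_a)=(N_{a+1}-N_a)^2-C,\qquad
\partial_\tau N_a=a\,(N_{a+1}-N_{a-1})^{-1}.
\end{equation}
There are no remainder terms. Since $N_0=0$, the first equation is the classical Riccati
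equation when $a=0$. Next, if $K_c$ is the Poisson operator for $A^c$, the solution of
the homogeneous Dirichlet problem for $A^au=f$ is the orthogonal sum
\begin{equation}\label{intro2}
u=\sum_{k\ge0}A^kK_{a+2k+1}\,(N_{a+2k+2}-N_{a+2k})\,K_{a+2k+1}^*A^kf .
\end{equation}
This formula and the Riccati equation hold in particular for $(-\Delta)^a$ on every smooth
bounded domain in $\R^n$.

Our main result, Theorem \ref{inverse}, concerns a domain $\Omega$ in a closed
manifold $X$, with connected interior and exterior. When $2a\notin\Z$, \emph{the
Dirichlet-to-Neumann operators of $(\tau-\Delta_g+q)^a$, for $\tau$ in an interval,
determine $X$, $g$, $q$ and $\Omega$ up to isometry}. Nothing is assumed known on either
side of $\Sigma$, and there is no assumption of analyticity or on the geodesics. For
integer $a$ the conclusion is false, since the exterior then has no effect on the data.

There are two limitations. For half-integer $a$ our proof needs one more
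boundary coefficient. And we do not treat the problem with a single value of $\tau$,
which would be the analogue of the anisotropic Calder\'on problem. The parameter $\tau$ may be
read as a squared mass, or as the Laplace variable dual to time in a fractional power of the
heat operator.

\medskip
The closest earlier inverse results are those of Ghosh, Salo and Uhlmann \cite{GSU20}
for potentials, of Lai, Lin and R\"uland \cite{LLR20} for powers of the heat operator, and of
Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU21}, who determine a closed manifold
from a fractional Laplacian observed on an open set. Ghosh \cite{Gh22} measures $u/d^a$ on the
boundary, with sources in the exterior. In these works the sources fill an open
set; here both sources and measurements are confined to a hypersurface. For the Laplacian
itself, spectral data on a hypersurface in a closed manifold were studied by Krupchyk,
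Kurylev and Lassas \cite{KKL08}. Our proof ends with an application of the theorem of
Belishev and Kurylev.

The first equation in \eqref{intro1} is an operator-valued form of the dressing chain of
Veselov and Shabat \cite{VS93}. In one dimension, the idea that multiplication of a spectral
density by a polynomial corresponds to a Darboux transformation goes back to Krein,
cf.\ Dym and McKean \cite{DM76}. In a ball, \eqref{intro2} is the expansion of Dyda, Kuznetsov
and Kwa\'snicki \cite{DKK17}.

\medskip
\emph{Outline.} Section 1 collects what we need from the $\mu$-transmission calculus, and gives
Green's formula for all real orders. Section 2 proves \eqref{intro1}, with a consequence for the
unique solvability of the Neumann problem. Section 3 proves \eqref{intro2} and represents $A^{-1}$
as a block Jacobi matrix. Section 4 treats the inverse problem. In the Appendix the formulas are
worked out for a half-space and a ball.

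\section{Preliminaries}

\subsection{Operators and spaces}
We consider $A=L+\tau$ in two situations:
\begin{itemize}
\item[(M)] $X$ is a closed connected $C^\infty$ Riemannian manifold of dimension $n\ge2$,
$L=-\Delta_g+q$ with $q\in C^\infty(X,\R)$, and $\tau$ is real with $A>0$.
\item[(E)] $X=\R^n$, $L=-\Delta$ and $\tau\ge0$.
\end{itemize}
Set $P_c=A^c$ for $c\in\R$. In case (E) with $\tau=0$, the statements are understood only when all the
orders in them are $\ge0$ and no $\tau$-derivative occurs.

Let $\Omega$ be a nonempty, smooth, relatively compact open subset with boundary $\Sigma$ and nonempty
exterior $\Omega^-=X\setminus\comega$. Restriction to $\Omega$ is denoted $r^+$. We use $L_2$ Sobolev
spaces in the notation of \cite{G14}: $\dot H^s(\comega)$ consists of the elements of $H^s(X)$
supported in $\comega$, and $\ol H^s(\Omega)=r^+H^s(X)$. Sesquilinear dualities, on $X$ as well as on
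$\Sigma$, are written $(\cdot,\cdot)$. Since $C_0^\infty(\Omega)$ is dense in $\dot H^s(\comega)$,
\begin{equation}\label{annih}
\dot H^s(\comega)\ \text{ and }\ \dot H^{-s}(\ol{\Omega^-})\ \text{ are each other's annihilators.}
\end{equation}
When $f\in C^\infty(\comega)$ and $v$ is a distribution supported in $\comega$, $(f,v)$ is defined by
use of any smooth extension of $f$. We shall often use that an eigenfunction of $L$ which vanishes on
an open set is zero.

Near $\Sigma$ we take geodesic normal coordinates $(x',x_n)$, with $x_n>0$ in $\Omega$. Let
$I^\mu(x)=x_+^\mu/\Gamma(\mu+1)$, continued analytically to all $\mu$. Then
\begin{equation}\label{Imu}
\partial_xI^\mu=I^{\mu-1},\qquad xI^{\mu-1}=\mu I^\mu,\qquad I^\mu*I^\nu=I^{\mu+\nu+1}.
\end{equation}
We write $u\sim\sum_jv_j$ if, for each $m$, the difference between $u$ and any sufficiently long partial
sum is $C^m$ across the boundary. The space $\E_\mu(\comega)$ consists of the distributions $u$ that are
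supported in $\comega$, are smooth in $\Omega$, and satisfy
$$
u\sim\sum_{j\ge0}I^{\mu+j}(x_n)u_j(x'),\qquad u_j\in C^\infty(\Sigma).
$$
The traces are $\gamma_{\mu,j}u=u_j$. Thus $\E_{\mu}$ is the kernel of $\gamma_{\mu-1,0}$ in
$\E_{\mu-1}$, and $\gamma_{\mu-1,j+1}=\gamma_{\mu,j}$ on it. The space $\E_\mu(\comega)$ is the
intersection of the transmission spaces $H^{\mu(s)}(\comega)$ of \cite{G15}, and
$H^{\mu(\mu)}(\comega)=\dot H^\mu(\comega)$.

The operator $P_c$ is a classical elliptic $\psi$do of order $2c$. Relative to any smooth domain it has
type $c$ and factorization index $c$, cf.\ \cite{G15}. By \cite{G14} Th.\ 3.2, $r^+P_c$ maps
$H^{\mu(s)}(\comega)$ into $\ol H^{s-2c}(\Omega)$ when $\mu\in c+\Z$ and $s>\mu-\frac12$, and
\begin{equation}\label{dir}
\{r^+P_c,\gamma_{c-1,0}\}\colon H^{(c-1)(s)}(\comega)\to\ol H^{s-2c}(\Omega)\times H^{s-c+\frac12}(\Sigma),
\qquad s>c-\tfrac12,
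\end{equation}
is Fredholm. It is in fact bijective. Namely, $r^+P_c\colon\dot H^c(\comega)\to\ol H^{-c}(\Omega)$ is bijective by
positivity, this carries over to $H^{c(s)}(\comega)$ by \cite{G14} Th.\ 3.5, and $\gamma_{c-1,0}$ is surjective
with kernel $H^{c(s)}(\comega)$. We denote by $R_c\colon C^\infty(\comega)\to\E_c(\comega)$ the inverse of $r^+P_c$.

\subsection{Poisson and Dirichlet-to-Neumann operators}
Near $\Sigma$ the volume element is $J\,d\sigma\,dx_n$, where $d\sigma$ is the surface measure and
$J(x',0)=1$. With $\wt u=J^{1/2}u$ we have
\begin{equation}\label{collar}
\wt{Au}=(-\partial_n^2+C(x_n))\wt u ,
\end{equation}
where $C(t)$ is a second-order differential operator on $\Sigma$, symmetric with respect to $d\sigma$.

For small $|t|$, let $\Omega_t$ be the domain obtained by moving the boundary to $\{x_n=t\}$. For
$\varphi\in C^\infty(\Sigma)$, let $K_c(t)\varphi$ be the unique $u\in\E_{c-1}(\comega_t)$ with $P_cu=0$ in
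$\Omega_t$ for which $\wt u$ has leading coefficient $\varphi$. We define $N_c(t)$ and $T_c(t)$ by
\begin{equation}\label{defK}
\wt{K_c\varphi}\sim I^{c-1}\varphi-I^{c}N_c\varphi+I^{c+1}T_c\varphi+\cdots,\qquad I^\mu=I^\mu(x_n-t).
\end{equation}
Unless $t$ is displayed or differentiated, it is $0$. The Dirichlet-to-Neumann operator of \cite{G14} is
\begin{equation}\label{defS}
S_c=\gamma_{c-1,1}K_c=-N_c-\tfrac c2\,\partial_nJ|_{x_n=0}.
\end{equation}
For $c>0$ it is a $\psi$do with principal symbol $-c|\xi'|$, cf.\ \cite{G14} Th.\ 4.3 and Rem.\ 4.4.
Note that $K_0\varphi=\delta(x_n)\otimes\varphi$, so that $N_0=0$.

Let $\Phi_t$ be a smooth family of diffeomorphisms of $X$ with $\Phi_t(\Omega)=\Omega_t$, equal to
$(x',x_n)\mapsto(x',x_n+t)$ near $\Sigma$ and to the identity outside a collar.

\begin{lemma}\label{param}
$1^\circ$ For smooth $\varphi$ and $f$, $\Phi_t^*K_c(t)\varphi$ and $\Phi_t^*R_c(t)f$ are $C^\infty$
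functions of $t$ with values in $\E_{c-1}(\comega)$.

$2^\circ$ The inverse of \eqref{dir} is real analytic in $\tau$.
\end{lemma}

\begin{proof}
$1^\circ$. The operators $\Phi_t^*P_c(\Phi_t^{-1})^*$, cut down to a compact neighborhood of $\comega$, form a
smooth curve in the Fr\'echet space of classical $\psi$do's of order $2c$ and type $c$. By the closed
graph theorem, $P\mapsto r^+P$ is continuous from this space to the bounded operators
$H^{(c-1)(s)}(\comega)\to\ol H^{s-2c}(\Omega)$. So the pulled-back maps \eqref{dir}, and their inverses,
are smooth in $t$ for every $s$.

$2^\circ$. By the spectral theorem, for small complex $\sigma$,
\begin{equation}\label{binom}
(A+\sigma)^c=\sum_{j<m}\binom cj\sigma^jP_{c-j}+E_m(\sigma),
\end{equation}
where $E_m(\sigma)\colon H^r\to H^{r-2c+2m}$ is holomorphic for all $r$. Taking $m$ large, we see that
\eqref{dir} is holomorphic in $\sigma$.
\end{proof}

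\subsection{Green's formula}
For positive orders, Green's formula is shown in \cite{G18}; see also Abatangelo \cite{A15}. We need
negative orders too, and give a direct proof. The first step is a variant of \cite{H85} Th.\ 18.2.18.

\begin{lemma}\label{ext}
Let $k\in\Z$ and $u\in\E_{c-k}(\comega_t)$, with $\wt u\sim\sum_jI^{c-k+j}(x_n-t)u_j$. Then
$$
\wt{P_cu}\sim\sum_{j\ge0}I^{-c-k+j}(t-x_n)w_j,\qquad w_0=(-1)^{k-1}u_0,\quad w_1=(-1)^ku_1,
$$
with $w_j\in C^\infty(\Sigma)$. If $\Phi_t^*u$ is smooth in $t$, the $w_j$ and the remainders are continuous in $t$.
\end{lemma}

\begin{proof}
Take $t=0$; the calculation is uniform in $t$. The distribution $\wt u$ is conormal to $\Sigma$, with symbol
$\sum_ju_j(x')(i\xi_n)^{-c+k-1-j}$. Let $p\sim\sum p_j$ be the symbol of $P_c$ acting on half-densities. The
conormal symbol of $\wt{P_cu}$ is computed from the derivatives of the $p_j$ at $x_n=0$, $\xi'=0$
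(\cite{H85} Sect.\ 18.2). As $P_c$ has type $c$, each of these is $|\xi_n|^{2c}$ times an integer power of
$\xi_n$, with a coefficient depending only on $x'$.

We have $p_0=(\xi_n^2+O(|\xi'|^2))^c$, and the subprincipal symbol of $A^c$ vanishes since that of $A$ does.
Hence $\partial_{\xi'}p_0$, $\partial_xp_0$ and $p_1$ vanish at $\xi'=0$. So the first two terms of the conormal
symbol are just multiplied by $|\xi_n|^{2c}$. It remains to note that for $l\in\Z$,
$$
|\xi_n|^{2c}(i\xi_n)^{-c+l}=(-1)^l(-i\xi_n)^{c+l},
$$
and that $(-i\xi_n)^{-\mu-1}$ is the symbol of $I^\mu(-x_n)$.
\end{proof}

\begin{lemma}\label{green}
For $f\in C^\infty(\comega)$ and $\varphi,\chi\in C^\infty(\Sigma)$,
\begin{equation}\label{greenf}
(f,K_c\chi)=(\gamma_{c,0}R_cf,\chi),\qquad (N_c\varphi,\chi)=(\varphi,N_c\chi).
\end{equation}
\end{lemma}

\begin{proof}
Let $v=K_c\chi$, and let $u_t$ be either $R_c(t)f$ or $K_c(t)\varphi$. For $t>0$, $u_t$ has compact support in
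$\Omega$, where $v$ is smooth and $P_cv=0$. Hence $(P_cu_t,v)=(u_t,P_cv)=0$.

By Lemma \ref{ext} we can write $P_cu_t=s_t+f_t$. Here $\wt s_t$ is a long partial sum of the expansion, cut off
in $\Omega^-$ away from $\Sigma$, and $f_t$ is continuous in $t$ with values in $C^m$, $m$ large. Since
$f_0=P_cu_0$ in $\Omega$, we have $(f_t,v)\to(r^+P_cu_0,v)$ for $t\to0+$.

Only the strip $0\le x_n\le t$ contributes to $(s_t,v)$. There $\wt v$ can be replaced by a long partial sum
of \eqref{defK} with an error $o(1)$, because the remainder is $C^m$ and vanishes for $x_n\le0$. By
\eqref{Imu}, each resulting $x_n$-integral is $I^l(t)$ for an integer $l$. This is $0$ for $l<0$, $1$ for
$l=0$, and $O(t)$ for $l>0$. Letting $t\to0+$, we get $(f,v)-(\gamma_{c,0}R_cf,\chi)=0$ in the first case,
and $(N_c\varphi,\chi)-(\varphi,N_c\chi)=0$ in the second.
\end{proof}

We therefore write $K_c^*=\gamma_{c,0}R_c\colon C^\infty(\comega)\to C^\infty(\Sigma)$. The lemma holds
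in the same way on $\Omega_t$, when traces are read off from $\wt u$.

\begin{remark}\label{dual}
In case (M), let $K_c^-$ and $N_c^-$ be the operators belonging to $\Omega^-$. By Lemma \ref{ext} with $k=1$,
$P_cK_c\varphi$ lies in $\E_{-c-1}(\ol{\Omega^-})$ and has the first coefficients $\varphi$ and $N_c\varphi$. It is
annihilated by $P_{-c}$ in $\Omega^-$. Thus $P_cK_c=K^-_{-c}$ and $N^-_{-c}=-N_c$: negative orders describe
the exterior problem.
\end{remark}

\section{The exact identities}

We use the abbreviations
$$
M_c=N_{c+1}-N_c,\qquad D_c=N_{c+1}-N_{c-1}.
$$
All identities are between operators defined on $C^\infty(\Sigma)$.

\subsection{Change of order and change of domain}
The proofs rest on three ways of producing a null solution of $P_c$ in $\E_{c-2}$. One can apply $A$ to a
null solution of $P_{c+1}$, take a null solution of $P_{c-1}$, or differentiate $K_c(t)\varphi$ in $t$.
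Such a solution is determined by its first two coefficients, so the three must be related.

\begin{theorem}\label{riccati}
$1^\circ$ The Poisson operators satisfy
\begin{equation}\label{three}
AK_{c+1}+K_{c-1}=K_cD_c .
\end{equation}

$2^\circ$ With $'$ denoting $\partial_t$,
\begin{equation}\label{lax}
K_c'=AK_{c+1}-K_cM_c,\qquad K_{c+1}'=K_{c+1}M_c-K_c,
\end{equation}
and the Dirichlet-to-Neumann operators satisfy
\begin{equation}\label{ric}
N_{c+1}'+N_c'=(N_{c+1}-N_c)^2-C .
\end{equation}
\end{theorem}

\begin{proof}
From \eqref{Imu}, \eqref{collar}, \eqref{defK} and Lemma \ref{param} we get
\begin{align}
\wt{AK_{c+1}\varphi}&\sim-I^{c-2}\varphi+I^{c-1}N_{c+1}\varphi+I^c(C-T_{c+1})\varphi+\cdots,\label{exp1}\\
\wt{K_c'\varphi}&\sim-I^{c-2}\varphi+I^{c-1}N_c\varphi-I^c(N_c'+T_c)\varphi+\cdots.\label{exp2}
\end{align}
Both distributions lie in $\E_{c-2}(\comega_t)$ and are annihilated by $P_c$ in $\Omega_t$. For the first this holds
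because $P_cA=P_{c+1}$. For the second it holds because a compact subset of $\Omega_t$ lies in all nearby domains.
Moreover, $P_cK_{c-1}\varphi=AP_{c-1}K_{c-1}\varphi$ vanishes in $\Omega_t$, since $A$ is local.

$1^\circ$. In $AK_{c+1}\varphi+K_{c-1}\varphi$ the terms with $I^{c-2}$ cancel. The sum is therefore a null solution
of $P_c$ in $\E_{c-1}$, with leading coefficient $D_c\varphi$. By uniqueness it equals $K_cD_c\varphi$.

$2^\circ$. In the same way, $AK_{c+1}\varphi-K_c'\varphi$ is a null solution of $P_c$ in $\E_{c-1}$, and
$K_c\varphi+K_{c+1}'\varphi$ is a null solution of $P_{c+1}$ in $\E_c$. Both have the leading coefficient
$M_c\varphi$. This gives \eqref{lax}. Now compare the coefficients of $I^c$ in the first equation of \eqref{lax},
and those of $I^{c+1}$ in the second:
$$
C-T_{c+1}+T_c+N_c'=-N_cM_c,\qquad T_c-T_{c+1}-N_{c+1}'=-N_{c+1}M_c .
$$
Subtraction removes $T_c-T_{c+1}$ and leaves \eqref{ric}.
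\end{proof}

As a consequence, the boundary values of Dirichlet solutions on the parallel domains satisfy an equation that is
differential, and of second order, in the normal variable.

\begin{corollary}\label{second}
Let $f\in C^\infty(X)$, and let $\psi(t)=K_c(t)^*f$ be the leading coefficient of $J^{1/2}R_c(t)f$. Then
$$
-\psi''+(C+2N_c')\psi=K_c(t)^*Af .
$$
\end{corollary}

\begin{proof}
Differentiating the first equation in \eqref{lax}, and using both equations, we find
$K_c''=K_c(M_c^2-M_c')-AK_c$. By \eqref{ric}, $M_c^2-M_c'=C+2N_c'$. Now take adjoints.
\end{proof}

\begin{example}
In case (M), take $c=-\frac12$. By Remark \ref{dual}, \eqref{ric} becomes a relation between the interior and
exterior operators $N=N_{1/2}$ and $N^-=N^-_{1/2}$ of the square root $A^{1/2}$:
$$
(N+N^-)^2=C+\partial_t(N-N^-).
$$
\end{example}

\subsection{Dependence on $\tau$}
Since $K_c\varphi\in\dot H^{c-1}(\comega)$, this function has finite energy with respect to $P_{c-1}$. The energy
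turns out to be given by $D_c^{-1}$.

\begin{theorem}\label{mass}
$1^\circ$ The operator $D_c$ is bijective on $C^\infty(\Sigma)$ and positive, and
\begin{equation}\label{energy}
(P_{c-1}K_c\varphi,K_c\chi)=(D_c^{-1}\varphi,\chi).
\end{equation}

$2^\circ$ One has
\begin{gather}
\partial_\tau K_c=-cK_{c+1}D_c^{-1},\qquad \partial_\tau N_c=cD_c^{-1},\label{tau}\\
\partial_\tau D_c=(c+1)D_{c+1}^{-1}-(c-1)D_{c-1}^{-1}.\label{volterra}
\end{gather}
\end{theorem}

\begin{proof}
$1^\circ$. Application of $r^+P_{c-1}$ to \eqref{three} gives $r^+P_{c-1}K_cD_c=r^+P_cK_{c+1}$. Since $K_{c+1}$ maps
into $\E_c$, this means that
\begin{equation}\label{key}
R_c\,r^+P_{c-1}K_cD_c=K_{c+1}.
\end{equation}
Let $B=K_c^*r^+P_{c-1}K_c$, an operator on $C^\infty(\Sigma)$. By \eqref{annih} and \eqref{greenf}, $(B\varphi,\chi)$ is the
left-hand side of \eqref{energy}, so $B$ is symmetric and positive. Applying $\gamma_{c,0}$ to \eqref{key} we get
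$BD_c=I$. As $D_c$ is symmetric, also $D_cB=I$.

$2^\circ$. The leading coefficient of $K_c\varphi$ does not depend on $\tau$, so $\partial_\tau K_c\varphi\in\E_c$.
Differentiation of $r^+P_cK_c=0$ gives $r^+P_c\,\partial_\tau K_c=-c\,r^+P_{c-1}K_c$. With \eqref{key} this proves the first
formula in \eqref{tau}. The second follows by taking $\gamma_{c,0}$, and it implies \eqref{volterra}.
\end{proof}

In \cite{G14} the Neumann problem is shown to be Fredholm. We can now add a statement on unique solvability.

\begin{corollary}
Let $a>0$ and $s>a+\frac12$, and let $L+\tau_0$ have a positive lower bound. The mapping
$$
\{r^+(L+\tau)^a,\gamma_{a-1,1}\}\colon H^{(a-1)(s)}(\comega)\to\ol H^{s-2a}(\Omega)\times H^{s-a-\frac12}(\Sigma)
$$
is bijective for all but finitely many $\tau\ge\tau_0$. The sum of the dimensions of its kernels over these $\tau$ is
at most the number of nonnegative eigenvalues of $S_a(\tau_0)$.
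\end{corollary}

\begin{proof}
Since \eqref{dir} is bijective, the mapping has the same nullity and index as $S_a(\tau)$. The operator $-S_a(\tau)$ is
elliptic and self-adjoint, with eigenvalues tending to $+\infty$. By \eqref{defS} and \eqref{tau} its $\tau$-derivative is
$aD_a^{-1}>0$. The min-max principle shows that each eigenvalue is strictly increasing, so it vanishes at most once.
\end{proof}

\section{An orthogonal expansion}

We provide $\dot H^b(\comega)$ with the scalar product $(P_bu,v)$.

\begin{theorem}\label{expansion}
The subspaces $A^kK_{b+2k+1}C^\infty(\Sigma)$, $k=0,1,\dots$, are mutually orthogonal in $\dot H^b(\comega)$ and span a dense
subspace. For $f\in C^\infty(\comega)$,
\begin{equation}\label{series}
R_bf=\sum_{k\ge0}A^kK_{b+2k+1}D_{b+2k+1}K_{b+2k+1}^*A^kf ,
\end{equation}
with convergence in $\dot H^b(\comega)$. In particular, the sum is finite when $A^mf=0$ in $\Omega$ for some $m$.
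\end{theorem}

\begin{proof}
The map $A^m\colon\dot H^{b+2m}(\comega)\to\dot H^b(\comega)$ is an isometry. Its ranges $V_m$ form a decreasing sequence of closed
subspaces. For $v\in\dot H^{b+2}(\comega)$ we have by \eqref{annih}
\begin{equation}\label{orth}
(P_bAv,K_{b+1}\chi)=(v,P_{b+1}K_{b+1}\chi)=0 .
\end{equation}
Used with $b+2k$ in place of $b$, this shows that $A^kK_{b+2k+1}$ maps into $V_k\ominus V_{k+1}$. The orthogonality follows.

The distribution $w=R_bf-AR_{b+2}Af$ lies in $\E_b$, and $r^+P_{b+1}w=Af-Af=0$. Hence $w=K_{b+1}\psi$ for some
$\psi\in C^\infty(\Sigma)$. By \eqref{energy} and \eqref{orth},
$$
(D_{b+1}^{-1}\psi,\chi)=(P_bw,K_{b+1}\chi)=(f,K_{b+1}\chi),
$$
so $\psi=D_{b+1}K_{b+1}^*f$. By iteration, $R_bf$ is the sum of the first $m$ terms of \eqref{series} and
$A^mR_{b+2m}A^mf$. This remainder is the orthogonal projection of $R_bf$ onto $V_m$. It tends to $0$ if
$\bigcap_mV_m=\{0\}$, which we now verify.

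Let $u\in\bigcap_mV_m$. In case (E), the entire function $\hat u$ is divisible by every power of $\xi\cdot\xi+\tau$, so $u=0$.
In case (M), let $\Pi_\lambda$ be the eigenprojections of $L$. For $v\in C_0^\infty(\Omega^-)$ and all $m$,
$$
\sum_\lambda(\lambda+\tau)^{-m}(\Pi_\lambda u,v)=(A^{-m}u,v)=0 .
$$
Letting $m\to\infty$ we find, successively for each $\lambda$, that $\Pi_\lambda u$ vanishes on $\Omega^-$. So $u=0$.

This proves \eqref{series}. The density follows since the range of $R_b$ contains $C_0^\infty(\Omega)$.
\end{proof}

On a closed manifold we can let $b\to-\infty$ in steps of $2$. Define
$$
F_c=A^{(c-1)/2}K_c\colon C^\infty(\Sigma)\to L_2(X),\qquad \mathcal H_c=\ol{\ran F_c}.
$$

\begin{theorem}\label{jacobi}
In case (M) one has, for all $a,b\in\R$, the orthogonal decompositions
\begin{equation}\label{decomp}
L_2(X)=\bigoplus_{c\in a+2\Z}\mathcal H_c,\qquad
A^{b/2}\dot H^b(\comega)=\bigoplus_{k\ge0}\mathcal H_{b+2k+1}.
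\end{equation}
Moreover, $(F_c\varphi,F_c\chi)=(D_c^{-1}\varphi,\chi)$, and
\begin{align}
A^{-1/2}F_cD_c&=F_{c+1}+F_{c-1},\label{half}\\
A^{-1}F_cD_c&=(F_{c+2}+F_c)D_{c+1}^{-1}+(F_c+F_{c-2})D_{c-1}^{-1}.\label{tri}
\end{align}
\end{theorem}

\begin{proof}
The formula for the scalar products is \eqref{energy}. We get \eqref{half} by applying $A^{(c-2)/2}$ to \eqref{three},
and \eqref{tri} by using \eqref{half} twice. The second decomposition in \eqref{decomp} is Theorem \ref{expansion}.
As $b$ is arbitrary, the spaces $\mathcal H_c$ with $c\in a+2\Z$ are mutually orthogonal.

By \eqref{tri} their sum is invariant under the compact self-adjoint operator $A^{-1}$. Its orthogonal complement is
therefore spanned by eigenfunctions. Such an eigenfunction is orthogonal to $A^{b/2}C_0^\infty(\Omega)$ for $b=a+1$. Hence it
vanishes on $\Omega$, and so it is zero.
\end{proof}

Thus $A^{-1}$ is a doubly infinite block Jacobi matrix, with entries built from Dirichlet-to-Neumann operators.

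\section{Determination of the manifold}

In this section we are in case (M). Let $(X_i,g_i,q_i,\Omega_i)$, $i=1,2$, be two such configurations, with $\Omega_i$ and
$\Omega_i^-$ connected. The two boundaries are identified with one smooth manifold $\Sigma$. Operators belonging to the
$i$'th configuration get an upper index $(i)$.

\begin{theorem}\label{inverse}
Let $a>0$, $a\notin\Z$. Assume that
\begin{equation}\label{data}
S_a^{(1)}(\tau)=S_a^{(2)}(\tau)
\end{equation}
for all $\tau$ in a nonempty open interval where both $L^{(i)}+\tau$ are positive. If $2a\in\Z$, assume in addition
that the operators $\gamma_{a-1,2}K_a^{(i)}(\tau)$ agree for these $\tau$.

Then there is an isometry $\Psi\colon(X_1,g_1)\to(X_2,g_2)$ that is the identity on $\Sigma$, with
$\Psi(\Omega_1)=\Omega_2$ and $q_1=q_2\circ\Psi$.
\end{theorem}

The principal symbol of $S_a$ gives the induced metric on $\Sigma$, so the space $L_2(\Sigma)$ is the same for the
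two configurations. We shall reduce the theorem to the following result.

\begin{theorem}[\cite{BK92}, \cite{T95}; see \cite{KKL01} Ch.\ 3]\label{BC}
Consider $-\Delta_g+q$, with $q$ real and smooth, on a compact connected smooth Riemannian manifold with boundary.
The Dirichlet eigenvalues, together with the normal derivatives on the boundary of an orthonormal basis of
eigenfunctions, determine the manifold, $g$ and $q$, up to an isometry that fixes the boundary points.
\end{theorem}

\subsection{Continuation around an eigenvalue}
The function $(L+\tau)^a$ has branch points at the negatives of the eigenvalues of $L$ on $X$. Going around one of
them changes it by an operator of finite rank, and the change can be observed on $\Sigma$. For $\lambda\in\R$, let
$E_\lambda=\ker(L-\lambda)$, with orthogonal projection $\Pi_\lambda$, and set
$$
k_\lambda(\tau)=\Pi_\lambda K_a(\tau).
$$
Its adjoint $k_\lambda^*=K_a^*r^+$ maps $E_\lambda$ into $C^\infty(\Sigma)$, so $k_\lambda$ extends to $L_2(\Sigma)$.

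\begin{lemma}\label{onto}
The operator $k_\lambda(\tau)$ maps onto $E_\lambda$ for all $\tau$ outside a discrete set.
\end{lemma}

\begin{proof}
The determinant of $k_\lambda k_\lambda^*$ on $E_\lambda$ is real analytic in $\tau$. Suppose that it vanishes identically.
On an interval where the rank is constant, we can choose $e(\tau)\in E_\lambda\setminus\{0\}$ smoothly with
$k_\lambda^*e=0$. Then $u=R_ar^+e$ has $\gamma_{a,0}u=0$. So $u$ is a smooth function of $\tau$ with values in
$\E_{a+1}(\comega)\subset\dot H^{a+1}(\comega)$.

In $\Omega$ we have $P_a(L-\lambda)u=(L-\lambda)e=0$. Therefore $(P_a(L-\lambda)u,v)=0$ for all
$v\in\dot H^{a+1}(\comega)$, in particular for $v=u$ and $v=\partial_\tau u$. Differentiation of the equation with $v=u$
then gives $(P_{a-1}(L-\lambda)u,u)=0$. Since $P_a-(\lambda+\tau)P_{a-1}=P_{a-1}(L-\lambda)$, we conclude that
$$
(P_{a-1}(L-\lambda)u,(L-\lambda)u)=0 .
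$$
Thus $u\in E_\lambda$. As $u$ vanishes on $\Omega^-$, it is zero. Then $e$ vanishes on $\Omega$, a contradiction.
\end{proof}

\begin{proposition}\label{mono}
Assume \eqref{data} and $2a\notin\Z$. Then for every $\lambda$, and all $\tau$ in the interval, the operator
$k_\lambda(\tau)^*k_\lambda(\tau)$ is the same for the two configurations.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the union of the spectra of $L^{(1)}$ and $L^{(2)}$, and let $Z$ be the universal covering of
$\C\setminus(-\Lambda)$. Consider one of the configurations. The operator
$(L+\tau)^a=\sum_\mu(\mu+\tau)^a\Pi_\mu$ continues to $Z$. Locally on $Z$, all but finitely many of the powers are principal
branches, so \eqref{binom} remains valid with a holomorphic remainder. In \eqref{binom}, the terms with $j\ge1$, and the
remainder for large $m$, give compact operators from $H^{(a-1)(s)}(\comega)$ to $\ol H^{s-2a}(\Omega)$. By the analytic Fredholm
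theorem, the inverse of \eqref{dir} is meromorphic on $Z$. So is $S_a$, and \eqref{data} holds on all of $Z$.

Let $\lambda\in\Lambda$. From a point $\tau$ of the interval, follow a closed path that has winding number $1$ about $-\lambda$
and $0$ about the other points of $-\Lambda$. This changes $P_a$ into
$$
P^\sharp=P_a+\omega\Pi_\lambda,\qquad \omega=(e^{2\pi ia}-1)(\lambda+\tau)^a .
$$
Here $\operatorname{Im}\omega^{-1}=-\frac12\cot(\pi a)(\lambda+\tau)^{-a}$, which is nonzero since $2a\notin\Z$.
Write $k=k_\lambda$, and let $G=\Pi_\lambda R_ar^+$, a self-adjoint operator on $E_\lambda$. Then $\omega^{-1}+G$ is invertible.

The Dirichlet problem $r^+P^\sharp u=0$, $\gamma_{a-1,0}u=\varphi$ is equivalent with
$$
u=K_a\varphi-R_ar^+e,\qquad e=\omega\Pi_\lambda u .
$$
Applying $\Pi_\lambda$, we see that it has precisely one solution, given by $e=(\omega^{-1}+G)^{-1}k\varphi$. In
particular the endpoint of the path is not a pole. The Neumann value of the solution is $S_a\varphi-k^*e$. It follows that
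$$
Y=k^*(\omega^{-1}+G)^{-1}k
$$
is the same for the two configurations.

By Lemma \ref{onto} we may assume that $k$ is surjective for both. Then $W=\ran Y$ equals $\ran k^*$, the
restriction $k_W\colon W\to E_\lambda$ is bijective, and $k$ vanishes on $W^\perp$. On $W$,
$$
Y^{-1}=k_W^{-1}(\omega^{-1}+G)(k_W^*)^{-1},\qquad
\operatorname{Im}Y^{-1}=(\operatorname{Im}\omega^{-1})\,(k_W^*k_W)^{-1}.
$$
So $Y$ determines $k^*k$. The excluded values of $\tau$ are recovered by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{inverse}}

\emph{Step 1. The operators $D_a$ and $D_{a+1}$.} By \eqref{defS} and \eqref{tau},
$\partial_\tau S_a=-aD_a^{-1}$. Hence $D_a(\tau)$ is the same for the two configurations. We claim that so is $D_{a+1}(\tau)$.

Let $2a\notin\Z$. Since $\mathcal H_{a+1}\perp\mathcal H_{a-1}$, taking norms in \eqref{half} gives
$$
\bigl((D_{a+1}^{-1}+D_{a-1}^{-1})\varphi,\varphi\bigr)=\|A^{(a-2)/2}K_aD_a\varphi\|^2
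=\sum_\lambda(\lambda+\tau)^{a-2}\|k_\lambda D_a\varphi\|^2 .
$$
By Proposition \ref{mono}, the data therefore determine $D_{a+1}^{-1}+D_{a-1}^{-1}$. By \eqref{volterra},
$$
2aD_{a+1}^{-1}=\partial_\tau D_a+(a-1)(D_{a+1}^{-1}+D_{a-1}^{-1}),
$$
and the claim follows.

If $2a\in\Z$, apply $\gamma_{a-1,2}$ to the first formula in \eqref{tau}. This gives
$\partial_\tau(\gamma_{a-1,2}K_a)=-aS_{a+1}D_a^{-1}$. So the additional data determine $S_{a+1}(\tau)$, and thereby $D_{a+1}(\tau)$.

\medskip
\emph{Step 2. All the orders.} For $c\in a+\Z$ the factors $c\pm1$ in \eqref{volterra} are nonzero. The equation can thus be
solved for $D_{c+1}$ in terms of $D_c$ and $D_{c-1}$, and for $D_{c-1}$ in terms of $D_c$ and $D_{c+1}$. By induction in both directions,
$$
D_c^{(1)}(\tau)=D_c^{(2)}(\tau)\qquad\text{for all }c\in a+\Z .
$$
From here on we fix one $\tau$ in the interval.

\medskip
\emph{Step 3. A unitary equivalence.} By Theorem \ref{jacobi}, the rule
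$$
UF_c^{(1)}\varphi=F_c^{(2)}\varphi,\qquad c\in a+2\Z,\ \varphi\in C^\infty(\Sigma),
$$
defines a unitary operator $U\colon L_2(X_1)\to L_2(X_2)$. By \eqref{tri} it intertwines the operators $(A^{(i)})^{-1}$, and hence all
functions of $A^{(i)}$. So $U$ defines bijections $H^s(X_1)\to H^s(X_2)$ for all $s$, which preserve the dualities, and
\begin{equation}\label{UK}
UK_c^{(1)}=K_c^{(2)}\qquad\text{for }c\in a+2\Z .
\end{equation}
By \eqref{decomp}, $U\dot H^b(\comega_1)=\dot H^b(\comega_2)$ for $b\in a+1+2\Z$. Since $b$ can be arbitrarily negative, $U$ maps
the distributions supported in $\comega_1$ onto those supported in $\comega_2$. By \eqref{annih}, the same holds for the closed
exteriors, and therefore also for $\Sigma$.

\medskip
\emph{Step 4. $U$ fixes the simple layers.} Let $\chi\in C^\infty(\Sigma)$. Then $U(\delta\otimes\chi)$ lies in $H^{-1}(X_2)$ and is
supported in $\Sigma$. So it equals $\delta\otimes\chi'$ for some $\chi'\in H^{-1/2}(\Sigma)$. We show that $\chi'=\chi$.

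Take $c\in a+2\Z$ with $c>1$, and let $u_i=K_c^{(i)}\varphi$. In $\Omega_i$, near $\Sigma$, this function is $I^{c-1}(x_n)$ times a
smooth function with boundary value $\varphi$. Insert the small-time expansion of the heat kernel in
$(e^{-\theta A^{(i)}}u_i)(x',0)$, and substitute $y=(x',0)+\sqrt\theta\,z$ in the integral. This gives, for $\theta\to0+$,
$$
\theta^{-(c-1)/2}\,(e^{-\theta A^{(i)}}u_i)|_\Sigma\to\kappa\varphi\quad\text{in }C^\infty(\Sigma),\qquad
\kappa=\frac1{\sqrt{4\pi}}\int_0^\infty e^{-z^2/4}I^{c-1}(z)\,dz>0 .
$$
By \eqref{UK}, $(e^{-\theta A^{(1)}}u_1,\delta\otimes\chi)=(e^{-\theta A^{(2)}}u_2,\delta\otimes\chi')$. In the limit we get
$(\varphi,\chi)=(\varphi,\chi')$ for all $\varphi$, as claimed.

\medskip
\emph{Step 5. Conclusion.} Let $(v_j)$ be an orthonormal basis of Dirichlet eigenfunctions of $L^{(1)}$ in $\Omega_1$, with
eigenvalues $\mu_j$. Extended by zero, they satisfy
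$$
v_j\in\dot H^1(\comega_1),\qquad (L^{(1)}-\mu_j)v_j=-\delta\otimes\partial_nv_j .
$$
By Steps 3 and 4, $(Uv_j)$ is an orthonormal basis of $L_2(\Omega_2)$, with
$$
Uv_j\in\dot H^1(\comega_2),\qquad (L^{(2)}-\mu_j)Uv_j=-\delta\otimes\partial_nv_j .
$$
So $Uv_j$ is a Dirichlet eigenfunction in $\Omega_2$, with the same eigenvalue and the same normal derivative as $v_j$.
Theorem \ref{BC} gives an isometry $\comega_1\to\comega_2$ that fixes $\Sigma$ and carries $q_1$ to $q_2$. The same argument
applies to the exteriors. In geodesic normal coordinates at $\Sigma$, both isometries are the identity. Hence they fit together to a
smooth isometry $\Psi$ of the closed manifolds. \qed

\begin{remark}
Steps 2--5 use only the operators $D_c(\tau)$ for two consecutive noninteger values of $c$. By Remark \ref{dual}, the additional
datum for $a=\frac12$ can therefore be replaced by the exterior operator $S^-_{1/2}(\tau)$. For positive integer $a$, the downward
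induction in Step 2 breaks down when the coefficient $c-1$ in \eqref{volterra} vanishes. This is as it should be, since $A^a$ is then
local and the data do not depend on the exterior.
\end{remark}

\section*{Appendix. Calculations in two explicit examples}

Consider first $\tau-\Delta$, $\tau>0$, on a half-space, and let $\varrho=(\tau+|\xi'|^2)^{1/2}$. As in the appendix of \cite{G14}, $K_c$
acts after a tangential Fourier transformation as multiplication by $I^{c-1}(x_n)e^{-\varrho x_n}$. Hence
$$
N_c=c\varrho,\qquad D_c=2\varrho,\qquad C=\varrho^2 .
$$
Both sides of \eqref{ric} vanish, and \eqref{tau} reads $\partial_\tau(c\varrho)=c/(2\varrho)$.

Next, take $-\Delta$ and the unit ball in $\R^n$, $n\ge2$. Then $\Omega_t$ is the ball of radius $r=1-t$, and $J=|x|^{n-1}$. Let $Y$ be a
spherical harmonic of degree $\ell$, and set $\nu=\ell+\frac n2-1$. For $c>0$, $K_cY$ is a constant multiple of
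$(r^2-|x|^2)_+^{c-1}|x|^\ell Y$, cf.\ \cite{DKK17}. Expanding at $|x|=r$, we find that the operators act on $Y$ as follows:
$$
N_c=\frac{c(\nu+c/2)}r,\qquad M_c=\frac{\nu+c+1/2}r,\qquad D_c=\frac{2(\nu+c)}r,\qquad C=\frac{\nu^2-1/4}{r^2}.
$$
Both sides of \eqref{ric} equal $\bigl((2c+1)\nu+c^2+c+\frac12\bigr)/r^2$. In Corollary \ref{second},
$$
C+2N_c'=\frac{(\nu+c)^2-1/4}{r^2},
$$
which is the tangential part of the Laplacian in the formal dimension $n+2c$.

Finally, let $r=1$ and $f=1$ in \eqref{series}. Only the first term is nonzero, and
$$
K_{a+1}1=\frac{(1-|x|^2)_+^a}{2^a\Gamma(a+1)},\qquad
K_{a+1}^*1=\frac{\Gamma(\frac n2)}{2^{a+1}\Gamma(\frac n2+a+1)},\qquad D_{a+1}1=n+2a .
$$
We recover the known solution of $(-\Delta)^au=1$ in the ball,
$$
u=\frac{\Gamma(\frac n2)}{4^a\,\Gamma(a+1)\,\Gamma(\frac n2+a)}\,(1-|x|^2)_+^a .
$$

\end{document}
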